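\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bM}{\mathbb M}
\newcommand{\bN}{\mathbb N}
\newcommand{\bG}{\mathbb G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cX}{\mathcal X}
\newcommand{\fC}{\mathfrak C}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}[2]{\xrightarrow{#1\mid #2}}
\DeclareMathOperator{\alp}{alph}
\DeclareMathOperator{\bin}{bin}
\DeclareMathOperator{\Reach}{Reach}
\DeclareMathOperator{\Step}{Step}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\Era}{Era}
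\DeclareMathOperator{\Blk}{Blk}
\DeclareMathOperator{\push}{push}
\DeclareMathOperator{\pop}{pop}
\DeclareMathOperator{\chg}{chg}

\title{A dichotomy for the theory of reachability\\ of pushdown systems over traces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
If the stack of a pushdown system holds a Mazurkiewicz trace, the first-order theory of its configuration graph with reachability can be undecidable. Two sufficient conditions for decidability are known. One, due to D'Osualdo, Meyer, and Zetzsche, restricts the alphabet. The other, due to Kuske, restricts the transitions. We introduce tame systems, which properly include both cases, and prove that their theory is uniformly decidable.

This is optimal in the following sense. Define a class of systems by prescribing which letters may write which, which transitions have to commute, and which traces may be pumped. Then either all systems in the class are tame, or one of them interprets $(\bN,+,\cdot)$.
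\end{abstract}

\section{Introduction}

Replacing the word on the stack of a pushdown system by a Mazurkiewicz trace gives a model that covers ordinary pushdown systems, vector addition systems with states, and systems with several stacks. In this generality, reachability is undecidable. One therefore looks for restrictions under which reachability, or even the first-order theory of the configuration graph with reachability, can be decided.

D'Osualdo, Meyer, and Zetzsche \cite{DMZ16} restricted the storage. In the case of traces, their theorem says that all systems over a dependence alphabet have a decidable theory exactly when no letter commutes with two others.

K\"ocher and Kuske \cite{KK26} restricted the transitions instead. In their \emph{trace-pushdown systems}, a transition only writes letters that are dominated by the letter it reads, and transitions reading independent letters commute. This makes reachability decidable, but not the first-order theory. Kuske \cite{Kus26} then obtained a decidable theory under a third requirement, loop-connectedness: every trace that can be pumped onto the stack has a connected alphabet. The results of \cite{DMZ16} and \cite{Kus26} are incomparable, and \cite{Kus26} does not say how far its three requirements can be weakened.

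This paper determines how far they can be weakened, separately or together. The answer depends on \emph{clones}, i.e., independent letters that behave in the same way towards all other letters. A pumped trace may be disconnected as long as all its letters are clones. The two requirements on transitions may also be violated among clones, within limits that we describe exactly. We call the resulting systems \emph{tame} and show that their theory is decidable (Theorem~\ref{T-main}). Every further relaxation of one of the three requirements admits a single system that interprets arithmetic (Theorem~\ref{T-optimal}). As one consequence, we obtain the alphabets over which all trace-pushdown systems have a decidable theory (Corollary~\ref{C-alphabets}).

As in \cite{DMZ16,Kus26}, decidability comes from an automatic presentation. The Foata normal form used in \cite{Kus26} no longer suffices (Example~\ref{E-new}). We first cut a trace into maximal blocks of clones and write each block in binary, and only then take the Foata normal form. Section~\ref{S-blocks} develops a class of relations that are automatic in this presentation, using a closure property from \cite{Kus26}. Section~\ref{S-reach} shows that the reachability relation of a tame system is in this class. The plan of reordering a run into boundedly many phases is that of \cite{KK26}. The new difficulty is that a block, when it is erased, can leave behind unboundedly many letters that merge with blocks further down. The use of two-dimensional vector addition systems for decidability, and of weak squaring for undecidability, follows \cite{DMZ16}.

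\section{Preliminaries}

\subsection{Mazurkiewicz traces}

A \emph{dependence alphabet} $(\Sigma,D)$ consists of a finite set and a reflexive and symmetric relation on it. We put $D(a)=\{b\mid(a,b)\in D\}$. Letters with $(a,b)\notin D$ are \emph{independent}, written $a\parallel b$. For words or sets, $u\parallel v$ means that each letter of $u$ is independent of each letter of $v$. A set of letters is \emph{connected} if it induces a connected subgraph of $(\Sigma,D)$.

The \emph{trace monoid} $\bM$ is the quotient of $\Sigma^*$ by the equations $ab=ba$ for $a\parallel b$. It is cancellative, and its unit is $1$. The trace of a word $w$ is $[w]$, but we usually omit the brackets. The set of letters of $w$ is $\alp(w)$, and $\bM_B$ is the submonoid generated by $B\subseteq\Sigma$. We call $a$ a \emph{last letter} of $x$ if $x\in\bM a$, and a \emph{first letter} if $x\in a\bM$. Relations are composed from left to right.

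\paragraph{Clones.}
Letters $a$ and $b$ are \emph{clones} if $D(a)\setminus\{a\}=D(b)\setminus\{b\}$. This is an equivalence relation, and the \emph{class} of a letter always means its equivalence class. Distinct clones are independent, so $\bM_C\cong\bN^C$ for every class $C$. A class is \emph{small} if it has at most two letters, and \emph{large} otherwise.

For distinct classes $C$ and $C'$, either $C\times C'\subseteq D$ or $C\parallel C'$. Accordingly, we call them dependent or independent; every class counts as dependent on itself. Let $F(C)$ be the union of the classes dependent on $C$, and put $F(a)=F(C)$ for $a\in C$. Thus $F(a)$ is the union of the classes that meet $D(a)$. We write $a\perp b$ if $b\notin F(a)$, i.e., if $a$ and $b$ are independent and not clones. This notation extends to words and sets in the same way as $\parallel$.

\begin{definition}
A word or trace is \emph{tame} if its alphabet is connected or contained in a single class. Otherwise it is \emph{wild}.
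\end{definition}

\paragraph{Recognizable trace languages.}
A set of traces is \emph{recognizable} if it is a union of fibres of a homomorphism into a finite monoid. We need the following facts, all of which are effective. For (R1)--(R3), see \cite[Ch.~6]{DR95} and \cite{Och85,MP99}.
\begin{itemize}
\item[(R1)] Recognizable sets are closed under Boolean operations, products, and quotients.
\item[(R2)] Order the alphabet linearly. A word is the least word representing its trace (the \emph{lexicographic normal form}) iff it has no factor $bya$ with letters $a<b$ and $a\parallel by$. A set of traces is recognizable iff its lexicographic normal forms form a regular language.
\item[(R3)] If every cycle of a finite automaton has a label with connected alphabet, then the traces of the accepted words form a recognizable set.
\end{itemize}
The \emph{Foata normal form} of a trace is a sequence of sets of letters, its \emph{layers}. It is built letter by letter: an appended letter $g$ goes to layer $m+1$, where $m$ is the last layer containing a letter dependent on $g$ (and $m=0$ if there is none). A relation on traces is \emph{fnf-automatic} if a synchronous automaton accepts the corresponding tuples of Foata normal forms, padded with empty layers.
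\begin{itemize}
\item[(R4)] \cite[Sect.~3]{Kus26} The fnf-automatic relations are closed under Boolean operations, inversion, and composition. If $X$ and $K$ are recognizable, then $X$, $X\times X$, and $\{(x,xk)\mid x\in X,\ k\in K\}$ are fnf-automatic.
\end{itemize}

\paragraph{Sets of vectors.}
The \emph{semilinear} subsets of $\bN^d$ are those definable in $(\bN,+)$ \cite{GS66}. They are also the Parikh images of the regular languages, and of the context-free languages \cite{Par66}. A \emph{VASS} is a finite automaton whose edges add integer vectors to counters that must stay non-negative. For a VASS with at most two counters, the reachability relation between any two states is effectively semilinear \cite{LS04}.

A relation on $\bN^d$ is \emph{2-regular} if a synchronous automaton accepts the binary expansions of its elements, least significant digits first. These relations include the graph of addition and are effectively closed under first-order definitions \cite{BHMV94}. In particular, semilinear relations are 2-regular.

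\subsection{Pushdown systems over traces}

A \emph{pushdown system} $\cP=(Q,\Sigma,D,\Delta)$ has a finite set $Q$ of states and a finite set $\Delta\subseteq Q\times\Sigma\times\Sigma^*\times Q$ of transitions. The transition $(p,a,w,q)$, also written $p\tr{a}{w}q$, \emph{reads} $a$ and \emph{writes} $w$. It yields the steps $(p,xa)\vdash(q,xw)$ for all $x\in\bM$. When we represent stacks by words, a step deletes an occurrence of $a$ that has only letters independent of $a$ to its right, and then appends $w$.

The structure $\bG(\cP)$ has universe $Q\times\bM$, the relations $\vdash$ and $\vdash^*$, a unary predicate for every state, and a constant for every configuration. Its first-order theory is the \emph{theory of $\cP$}. We also put
\[
\Step_{p,q}=\{(s,t)\mid (p,s)\vdash(q,t)\},\qquad
\Reach_{p,q}=\{(s,t)\mid (p,s)\vdash^*(q,t)\},
\]
and let $\cS(\cP)$ be the structure on $\bM$ with these relations and all constants.

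A \emph{trace-pushdown system} (\emph{tPDS}) \cite{KK26} satisfies the following conditions.
\begin{itemize}
\item[(P1)] If $p\tr{a}{w}q$ and $b\in\alp(w)$, then $D(b)\subseteq D(a)$.
\item[(P2)] If $p\tr{a}{v}q\tr{b}{w}r$ and $a\parallel b$, then $p\tr{b}{w}q'\tr{a}{v}r$ for some state $q'$.
\end{itemize}
It is \emph{loop-connected} \cite{Kus26} if two further conditions hold. First, it is \emph{saturated}: $p\tr{a}{ubv}q\tr{b}{\eps}r$ and $b\parallel v$ imply $p\tr{a}{uv}r$. Second, $\alp(u_1\cdots u_n)$ is connected whenever there are transitions $p_{i-1}\tr{a_{i-1}}{u_ia_iv_i}p_i$ with $a_i\parallel v_i$ for $1\le i\le n$ and $(p_0,a_0)=(p_n,a_n)$. The two earlier results are as follows.

\begin{theorem}[D'Osualdo, Meyer, Zetzsche {\cite[Thm.~2.1]{DMZ16}}]\label{T-DMZ}
All pushdown systems over $(\Sigma,D)$ have a decidable theory iff every letter is independent of at most one letter.
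\end{theorem}

\begin{theorem}[Kuske \cite{Kus26}]\label{T-Kuske}
The theory of loop-connected tPDS is uniformly decidable.
\end{theorem}

To weaken the hypotheses of Theorem~\ref{T-Kuske}, we record where they fail.

\begin{definition}\label{D-tame}
Let $\cP$ be a pushdown system. A letter $a$ \emph{writes} a letter $b$ if some transition reads $a$ and writes a word containing $b$. Two independent letters are \emph{coupled} if (P2) fails for some consecutive transitions that read these two letters, in either order. A trace $u$ is a \emph{loop} if $(p,a)\vdash^*(p,ua)$ for some state $p$ and letter $a$.

The system $\cP$ is \emph{tame} if the following hold.
\begin{itemize}
\item[(T1)] If $a$ writes $b$, then $F(b)\subseteq F(a)$.
\item[(T2)] Coupled letters are clones.
\item[(T3)] A letter $a$ of a large class $C$ writes only letters of $C$. If this letter is coupled with $b$, then it is coupled with no other letter and writes only letters of $\{a,b\}$.
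\item[(T4)] Every loop is tame.
\end{itemize}
\end{definition}

\begin{proposition}\label{P-old}
Every tPDS satisfies (T1)--(T3), and every loop-connected tPDS is tame. If every letter is independent of at most one letter, then every pushdown system is tame.
\end{proposition}

\begin{proof}
For a tPDS, (T1) follows from (P1), and no letters are coupled. Suppose $a$ has a clone $a'\ne a$ and writes $b\neq a$. Then $b\in D(a)\setminus\{a\}\subseteq D(a')$, so $a'\in D(b)\subseteq D(a)$, which is false. This gives (T3).

Now let the tPDS be loop-connected, let $u\ne1$ be a loop, and take a shortest run from $(p,a)$ to $(p,ua)$, with stacks written as words. Put $T=\{b\mid D(b)=D(a)\}$. By (P1), the letters of $T$ depend on all letters in the run, and only letters of $T$ write letters of $T$. So every stack word contains a letter of $T$, and the final one ends in $T$. Call a step \emph{erasing} if it writes $\eps$. If a stack word does not end in $T$, then the next step reads a letter outside $T$. Unless that step is erasing, the next word does not end in $T$ either.

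Suppose there is an erasing step, and let $\sigma$ be the last one. Then the word after $\sigma$ ends in $T$. The first step is not erasing, so there is a last non-erasing step $\tau$ before $\sigma$; let it write $w$. One of the steps after $\tau$, up to $\sigma$, deletes a letter of $w$. Otherwise $w$ would end in $T$, and the step following $\tau$ could only delete that letter. Let the first such step delete $b$, where $w=xby$ and $b\parallel y$. The steps between $\tau$ and this one read letters independent of $w$. By (P2), we can therefore move this step directly behind $\tau$, and saturation merges the two. This contradicts minimality.

Hence no step is erasing and all stack words end in $T$. The transitions used thus have the form $p_{i-1}\tr{a_{i-1}}{u_ia_i}p_i$ with $u=u_1\cdots u_n$, and $\alp(u)$ is connected.

Under the hypothesis of the last claim, independent letters are clones and all classes are small. So $F(a)=\Sigma$ for all $a$, and a disconnected set of letters is a class.
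\end{proof}

\begin{example}\label{E-new}
Let $a,b,c$ be pairwise independent and dependent on $\top$. Take one state and the transitions $\top\mid ac\top$ and $\top\mid bc\top$. The loops are the traces $a^mb^nc^{m+n}$, so the system is tame. Neither Theorem~\ref{T-DMZ} nor Theorem~\ref{T-Kuske} applies to it. Its reachability relation is not even fnf-automatic: among the traces reachable from $\top$, those with Foata normal form in $\{a,b,c\}^*\{c\}^*\{\top\}$ give the non-regular language of all words $\{a,b,c\}^n\{c\}^n\{\top\}$.
\end{example}

We can now state the two main results.

\begin{theorem}\label{T-main}
From a tame pushdown system $\cP$, one can compute an automatic presentation of $\bG(\cP)$. Hence there is an algorithm for the following problem.

\smallskip\noindent
input: a tame pushdown system $\cP$ and a first-order sentence $\varphi$\\
question: Is $\varphi$ true in $\bG(\cP)$?
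\end{theorem}

Fix $(\Sigma,D)$. Let $\preceq$ be a preorder on $\Sigma$, let $J$ be a set of pairs of independent letters, and let $\Lambda\subseteq\bM$ contain $1$. We denote by $\fC(\preceq,J,\Lambda)$ the class of pushdown systems in which $a$ writes $b$ only if $b\preceq a$, no pair from $J$ is coupled, and all loops lie in $\Lambda$. The tPDS are the special case where $b\preceq a$ means $D(b)\subseteq D(a)$, $J$ contains all independent pairs, and $\Lambda=\bM$.

\begin{theorem}\label{T-optimal}
If $\fC(\preceq,J,\Lambda)$ contains a system that is not tame, then it contains a system $\cP$ such that $(\bN,+,\cdot)$ is first-order interpretable in $\bG(\cP)$.
\end{theorem}

So all members of $\fC(\preceq,J,\Lambda)$ have a decidable theory iff all of them are tame. For instance, if a wild trace $w$ is a loop of some tPDS, then there is a tPDS with undecidable theory whose only loops are powers of $w$. Taking $\Lambda=\bM$ gives the following companions of Theorem~\ref{T-DMZ}.

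\begin{corollary}\label{C-alphabets}
Let $(\Sigma,D)$ be a dependence alphabet.
\begin{itemize}
\item[(a)] All tPDS over it have a decidable theory iff any independent letters $a,b$ with $D(a)\cup D(b)\subseteq D(t)$ for some letter $t$ are clones.
\item[(b)] All systems satisfying (P1) have a decidable theory iff every letter is independent of at most one letter.
\item[(c)] All systems satisfying (P2) have a decidable theory iff every letter is independent of at most one letter or $\bM$ is commutative.
\end{itemize}
\end{corollary}

\begin{proof}
We have to determine when all the systems in question are tame.

(a) If $a,b,t$ violate the condition, then the transition $q\tr{t}{abt}q$ forms a tPDS with the wild loop $ab$. Conversely, suppose the condition holds. For every loop of a tPDS, there is a letter $t$ with $D(b)\subseteq D(t)$ for all letters $b$ of the loop. If the loop is disconnected, letters in different components are clones. By transitivity, all its letters are clones.

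(b) Some such system couples all independent pairs. Then (T2) and (T3) force independent letters to be clones and classes to be small, which is the stated condition. The converse is in Proposition~\ref{P-old}.

(c) In some such system, every letter writes every letter. Then (T1) forces $F(a)=\Sigma$ for all $a$, and (T3) forces a large class to equal $\Sigma$. This gives the stated alternatives. Conversely, if $\bM$ is commutative, then $\Sigma$ is a single class and (P2) implies tameness.
\end{proof}

Theorem~\ref{T-main} is proved in Section~\ref{S-main}, and Theorem~\ref{T-optimal} in Section~\ref{S-optimal}.

\section{Block relations}\label{S-blocks}

A \emph{block of type $C$} is an element of $\bM_C\setminus\{1\}$, where $C$ is a class. A sequence of blocks is \emph{reduced} if any two of its blocks of the same type $C$ are separated by a block of another type dependent on $C$. The monoid $\bM$ is the graph product of the monoids $\bM_C$. By the normal form theorem for graph products \cite[Thm.~1.1]{FK09}, every trace is therefore the product of a reduced sequence, which is unique up to exchanging neighbours of independent types.

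Order the classes linearly. A sequence of blocks is \emph{normal} if neighbours have different types and the word of types is in lexicographic normal form. A normal sequence is reduced. Indeed, a factor $C\,C_1\cdots C_k\,C$ of types with $k\ge1$ and all $C_i$ independent of $C$ violates (R2), both when $C_1<C$ and when $C<C_1$. Hence every trace is the product of exactly one normal sequence. Factors of normal sequences are normal.

Let $\Gamma$ be the disjoint union of the sets $\Gamma_C=\{0,1\}^C$; the letters in $\Gamma_C$ have type $C$. Two letters of $\Gamma$ are dependent iff their types are. In particular, letters of the same type are dependent. Let $\bM'$ be the resulting trace monoid, and order $\Gamma$ so that letters of smaller type come first.

For $\beta\in\bM_C\cong\bN^C$, let $\bin(\beta)\in\Gamma_C^*$ be the binary expansion of the vector $\beta$, least significant digits first and without trailing zero vectors. Thus $\bin(1)=\eps$. If $\beta_1,\dots,\beta_n$ is the normal sequence of $x$, we put
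\[
\widehat x=\bin(\beta_1)\cdots\bin(\beta_n)\in\Gamma^*
\qquad\text{and}\qquad \kappa(x)=[\widehat x]\in\bM'.
\]
By (R2), $\widehat x$ is in lexicographic normal form, so $\kappa$ is injective. The trace $\kappa(x)$ can be computed in the same way from any reduced sequence for $x$.

Let $\max(x)$ be the set of classes that contain a last letter of $x$, and define $\min(x)$ in the same way with first letters. The classes in $\max(x)$ are pairwise independent. They are the types of those blocks that can be moved to the end of a reduced sequence, and hence the types of the last letters of $\kappa(x)$. The same holds for $\min(x)$, symmetrically. It follows that
\begin{equation}\label{eq-clean}
\max(x)\cap\min(y)=\emptyset\quad\Longrightarrow\quad\kappa(xy)=\kappa(x)\,\kappa(y),
\end{equation}
since in this case the concatenation of reduced sequences for $x$ and $y$ is reduced.

\begin{definition}
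A set $K\subseteq\bM$ is \emph{block-regular} if $\{\widehat x\mid x\in K\}$ is regular or, equivalently by (R2), if $\kappa(K)$ is recognizable.
\end{definition}

Examples are $\bM$, finite sets, 2-regular subsets of $\bM_C$, and the sets of all traces with a prescribed value of $\max$, $\min$, or $\alp$. Block-regular sets are closed under Boolean operations. All constructions in this section are effective.

\begin{lemma}\label{L-split}
Let $K$ be block-regular, and let $\cX=\{C_1,\dots,C_m\}$ be a set of pairwise independent classes. Then $K$ is a finite union of products $G_1\cdots G_mK'$, where $G_i\subseteq\bM_{C_i}$ is 2-regular, $K'$ is block-regular, and $\min(k)\cap\cX=\emptyset$ for all $k\in K'$. The symmetric statement holds for $\max$.
\end{lemma}

\begin{proof}
Remove first letters belonging to classes in $\cX$ for as long as possible. This writes any trace as $\gamma_1\cdots\gamma_mk$ with $\gamma_i\in\bM_{C_i}$ and $\min(k)\cap\cX=\emptyset$. By \eqref{eq-clean}, $\kappa$ maps every such product to $\bin(\gamma_1)\cdots\bin(\gamma_m)\kappa(k)$. Let $h$ be a homomorphism into a finite monoid that recognizes $\kappa(K)$. Then membership in $K$ depends only on the values $h(\bin(\gamma_i))$ and $h(\kappa(k))$. Fixing these values gives the required sets.
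\end{proof}

\begin{definition}
For a block-regular set $K$ and a 2-regular relation $S\subseteq\bM_C^2$, let
\begin{align*}
\push(K)&=\{(x,xk)\mid x\in\bM,\ k\in K\},\qquad \pop(K)=\push(K)^{-1},\\
\chg(S)&=\{(x\beta,x\beta')\mid x\in\bM,\ (\beta,\beta')\in S\}.
\end{align*}
A \emph{block relation} is a finite union of compositions of such relations.
\end{definition}

\begin{proposition}\label{P-block}
If $R$ is a block relation, then $\kappa(R)$ is fnf-automatic, and the image $R(L)$ of every block-regular set $L$ is block-regular.
\end{proposition}

\begin{proof}
Call $R$ \emph{good} if $\kappa(R)$ is fnf-automatic and both $R$ and $R^{-1}$ preserve block-regularity. By (R4) and the injectivity of $\kappa$, good relations are closed under union, composition, and inversion. It remains to treat $\chg(S)$ and $\push(K)$.

The relation $S'=\{(\delta\beta,\delta\beta')\mid\delta\in\bM_C,\ (\beta,\beta')\in S\}$ is 2-regular. Every trace is uniquely of the form $x\beta$ with $\beta\in\bM_C$ and $C\notin\max(x)$, and
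\[
\chg(S)=\{(x\beta,x\beta')\mid C\notin\max(x),\ (\beta,\beta')\in S'\}.
\]
By Lemma~\ref{L-split}, a block-regular set $L$ is a finite union of sets $L'G$ with $G\subseteq\bM_C$ and $C\notin\max(x)$ for all $x\in L'$. The image of $L'G$ is $L'\,S'(G)$, which is block-regular by \eqref{eq-clean} and (R1). The same argument applies to $\chg(S)^{-1}=\chg(S^{-1})$.

Next, let $C\notin\max(x)$, and let $m$ be the last layer of $\kappa(x)$ containing a letter whose type is dependent on $C$ (or $m=0$). This type differs from $C$, since no last letter of $\kappa(x)$ has type $C$. The Foata normal form of $\kappa(x\beta)=\kappa(x)\bin(\beta)$ arises by putting the $i$th letter of $\bin(\beta)$ into layer $m+i$. So $\bin(\beta)$ and $\bin(\beta')$ start in the same layer. A synchronous automaton can therefore guess and verify $m$, run an automaton for $S'$ on the letters of type $C$ beyond layer $m$, and check that all other letters of its two inputs agree. Intersecting with $\kappa(\bM)^2$ gives $\kappa(\chg(S))$. Hence $\chg(S)$ is good.

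Now let $\cX=\{C_1,\dots,C_m\}$ be a set of pairwise independent classes, and let $X=\{x\mid\max(x)=\cX\}$. Let $G_1\cdots G_mK'$ be one of the products that Lemma~\ref{L-split} gives for $K$ and $\cX$. Put $R'=\{(x,xk)\mid x\in X,\ k\in K'\}$. By \eqref{eq-clean},
\[
\kappa(R')=\{(y,yz)\mid y\in\kappa(X),\ z\in\kappa(K')\}.
\]
This relation is fnf-automatic by (R4). It maps $\kappa(L)$ to $(\kappa(L)\cap\kappa(X))\kappa(K')$, and its inverse maps $\kappa(L)$ to the intersection of $\kappa(X)$ with a quotient of $\kappa(L)$. So $R'$ is good by (R1). Appending letters from classes in $\max(x)$ does not change $\max(x)$. Therefore $\push(K)$ is the union, over all $\cX$ and all these products, of the good relations
\[
\chg(\{1\}\times G_1)\circ\dots\circ\chg(\{1\}\times G_m)\circ R'.\qedhere
\]
\end{proof}

The next lemma extends (R3) from connected to tame cycles.

\begin{lemma}\label{L-cycles}
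If every cycle of a finite automaton $\cA$ over $\Sigma$ has a tame label, then $[L(\cA)]$ is block-regular.
\end{lemma}

\begin{proof}
We may disregard the empty word. For states $p,q$ and a class $C$, let $G(p,C,q)$ be the semilinear set of blocks of type $C$ that label a path from $p$ to $q$. Let $\Theta$ be the set of triples for which this set is nonempty. Give $(p,C,q)$ the type $C$, and define dependence and order on $\Theta$ through types, as for $\Gamma$. Extend $G$ multiplicatively to $\Theta^*$. Then $G(\theta)$ depends only on the trace of $\theta$.

Let $N$ consist of the words $(p_0,C_1,p_1)\cdots(p_{k-1},C_k,p_k)$ with $p_0$ initial, $p_k$ final, and $C_i\ne C_{i+1}$ for all $i$. Then $[L(\cA)]=\bigcup_{\theta\in N}G(\theta)$. The language $N$ is accepted by an automaton that stores the letter it has just read. A nonempty cycle of this automaton involves at least two types. It yields a cycle of $\cA$ whose label meets exactly these classes. That label is tame and hence has a connected alphabet. So the alphabet of the first cycle is connected, too. By (R3) and (R2), the set $N'$ of lexicographic normal forms of words in $N$ is regular.

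Write a word of $N'$ as $z_1\cdots z_k$, where the $z_i$ are the maximal factors of a single type. We claim that $|z_i|$ is at most the number of states of $\cA$. Let $C$ be the type of $z_i$, and consider an equivalent word in $N$. In that word, no two letters of $z_i$ are neighbours, and the other letters lying between them have types independent of $C$. If the claim fails, then two letters of $z_i$ have the same first component. This gives a cycle of $\cA$ whose label contains letters of $C$ and letters outside $C$, where the latter are all independent of $C$. Such a label is wild, a contradiction.

So only finitely many words occur as factors $z_i$, and each $G(z_i)$ is a semilinear set of blocks. Every choice of $\beta_i\in G(z_i)$ is a normal sequence. Hence $\{\widehat x\mid x\in[L(\cA)]\}$ arises from $N'$ by replacing each $z_i$ with the regular language $\bin(G(z_i))$. It is therefore regular.
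\end{proof}

\section{Reachability and block relations}\label{S-reach}

This section proves the following result. Effectivity is postponed to Section~\ref{S-main}.

\begin{theorem}\label{T-reach}
In a tame pushdown system, all relations $\Reach_{p,q}$ are block relations.
\end{theorem}

Fix a tame system $\cP$. For $A\subseteq\Sigma$, let $\cP^{-A}$ result from $\cP$ by deleting the transitions that read letters of $A$. This system is tame again, and we denote its reachability relations by $\Reach^{-A}_{p,q}$. For a class $C$, put $\Sigma_C=\{b\mid F(b)\subseteq F(C)\}$. We use three observations throughout.
\begin{itemize}
\item[(O1)] A run remains a run if all its stacks are multiplied from the left by the same trace.
\item[(O2)] If a run reads only letters $a\perp z$, then by (T1) it writes only such letters. So it remains a run if all its stacks are multiplied by $z$ from the right.
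\item[(O3)] If a run starts with a stack over $\Sigma_C$, then by (T1) all its stacks are over $\Sigma_C$. Every letter of $\Sigma_C\setminus C$ depends on all letters of $C$.
\end{itemize}

We begin with runs that start and end in one class. Let
\[
\Loc^{C,w}_{p,q}=\{(\beta,\beta')\in\bM_C^2\mid(p,\beta w)\vdash^*(q,\beta')\}
\qquad\text{and}\qquad \Loc^C_{p,q}=\Loc^{C,\eps}_{p,q}.
\]

\begin{lemma}\label{L-local}
If $C$ is small and $w\in\Sigma_C^*$, then $\Loc^{C,w}_{p,q}$ is semilinear. If $C$ is large, then $\Loc^C_{p,q}$ is semilinear.
\end{lemma}

\begin{proof}
Let $C$ be small. We split steps into \emph{moves} between pairs $(r,v)$, where $r\in Q$ and $v$ is a suffix of $w$ or of a word written by a transition. For every transition $r\tr{b}{v}r'$, there is a move from $(r,\eps)$ to $(r',v)$ that deletes a last letter $b$. There is also a move from $(r,bv)$ to $(r,v)$ that appends $b$. Then $(p,\beta w)\vdash^*(q,\beta')$ iff some moves lead from $(p,w)$ with stack $\beta$ to $(q,\eps)$ with stack $\beta'$.

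Call $(\mu,\nu)$ a \emph{shortcut} if some moves lead from the pair $\mu$ with empty stack to the pair $\nu$ with empty stack. Consider the VASS with one counter for each letter of $C$ whose edges are the moves deleting or appending a letter of $C$, together with the shortcuts, which leave the counters unchanged. Each of its runs yields a sequence of moves.

Conversely, consider moves from $(p,w)$ with stack $\beta$ to $(q,\eps)$ with stack $\beta'$. Suppose that at some point the stack is $\delta\in\bM_C$ and a letter outside $C$ is appended. Until the stack is in $\bM_C$ again, it is a word $\delta y$ where $y$ begins with a letter outside $C$. Indeed, by (O3) such a letter prevents deletions from $\delta$. If the letter itself is deleted, then the rest of $y$ is independent of it and so contains no letter of $C$. Hence the stack returns to $\delta$, and the moves in between witness a shortcut. Thus $\Loc^{C,w}_{p,q}$ is a reachability relation of a VASS with at most two counters, and it is semilinear by \cite{LS04}.

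Now let $C$ be large. By (T3), runs that start in $\bM_C$ stay there. Let $Z_1,\dots,Z_m$ be the coupled pairs in $C$, which are disjoint, and let $Z_0$ consist of the remaining letters of $C$. For $i\ge1$, a step reading from $Z_i$ changes only the numbers of letters of $Z_i$. If the next step reads from $C\setminus Z_i$, the two steps can therefore be exchanged. So every run can be sorted to read first from $Z_0$, then from $Z_1$, and so on. It suffices to show that each of these parts has a semilinear reachability relation. For $i\ge1$, this follows from \cite{LS04} again.

For $Z_0$, we use a reordering argument familiar from communication-free nets and abelian networks \cite{Esp97,BL16}. Keep the transitions that read from $Z_0$. For all $r\in Q$ and $a\in C$, add a transition $r\tr{a}{\eps}r$ that \emph{prints} $a$. The original transitions lead from $(p,\beta)$ to $(q,\beta')$ iff the extended system has a run from $(p,\beta)$ to $(q,1)$ that prints exactly the letters of $\beta'$. In the extended system, any two consecutive transitions that read different letters can be exchanged as in (P2).

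Consider a run that empties the stack, and a letter $a$ of the current stack. Some later step reads $a$. The first such step can be moved to the front, because the steps before it do not need the letter $a$. By induction, the run can be reordered so that it always reads the rightmost letter of the stack word. It then is a run of an ordinary pushdown automaton. So the pairs $(\beta,\beta')$ form the Parikh image of a context-free language: an automaton for it pushes the first part of its input, and then empties its stack while matching printed letters against the second part, written in a disjoint copy of $C$. This image is semilinear.
\end{proof}

The next lemma is the only place where (T4) is used. Its automaton refines one from \cite{KK26,Kus26}. For a small class $C$, let $T_C$ be the union of all small classes $C'$ with $F(C')=F(C)$. By (T1) and (T3), a letter of $\Sigma_C$ that writes a letter of $T_C$ lies in $T_C$ itself.

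\begin{lemma}\label{L-write}
Let $C$ be small and $c,d\in T_C$. Then $U_{p,c,q,d}=\{u\mid(p,c)\vdash^*(q,ud)\}$ is block-regular.
\end{lemma}

\begin{proof}
Write $T=T_C$. We build an automaton whose \emph{main states} are the elements of $Q\times T$. Take a transition $r\tr{e}{w}r_1$ with $e\in T$, a factorization $w=w'w''$, and a main state $(r',e')$. Let $C'$ be the class of $e'$. By Lemma~\ref{L-local}, the set
\[
G=\{\beta\in\bM_{C'}\mid(1,\beta e')\in\Loc^{C',w''}_{r_1,r'}\}
\]
is semilinear. Hence $G=[L]$ for a regular language $L$ over $C'$. Using fresh states, insert a path labelled $w'$ followed by an automaton for $L$, leading from $(r,e)$ to $(r',e')$. Do this for all choices.

By (O1), a path from $(p,c)$ to $(q,d)$ with label $u$ implies $(p,c)\vdash^*(q,ud)$. In particular, a cycle through a main state has the alphabet of a loop. Every other cycle has its label within one class. So all cycles have tame labels. By Lemma~\ref{L-cycles}, it remains to find a path for every run from $(p,c)$ to $(q,ud)$.

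We use induction on the length $n$ of the run; the case $n=0$ is trivial. Let $(p_i,s_i)$ be the configuration after $i$ steps, with $s_i$ a word. Since $s_n$ contains a letter of $T$, so does every $s_i$. Write $s_i=x_iy_iz_i$, where $z_i$ is the longest suffix without letters of $T$, and $y_i$ is the longest factor directly before $z_i$ whose letters lie in a single class.

By (O3), no letter of $x_i$ can be moved to the end of $s_i$. A letter outside the class of $y_i$ is blocked by $y_i$, and a letter inside that class is blocked by the final letter of $x_i$. If $z_i\ne\eps$, then the letters of $y_i$ are blocked as well. In that case the next step reads from $z_i$ and writes no letter of $T$, so $x_{i+1}=x_i$. It also follows that $z_n=\eps$ and that $d$ occurs in $y_n$.

Let $\ell=\min_{1\le i\le n}|x_i|$, and let $j$ be the last index with $|x_j|=\ell$. Then $z_j=\eps$. The first $\ell$ letters of $s_1$ are never deleted. So the word $s_1$ written by the first transition is $w'w''$ with $w'=x_j$, and $(p_1,w'')\vdash^*(p_j,y_j)$. Let $e$ be the letter read in step $j+1$, or let $e=d$ if $j=n$. Let $\beta$ be the word $y_j$ with its last occurrence of $e$ deleted. The automaton has a path from $(p,c)$ to $(p_j,e)$ whose label equals $w'\beta$ as a trace. If $j=n$, we are done.

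Otherwise, $s_{j+1}$ begins with $w'\beta$. Suppose $i>j$ and $s_i$ begins with $w'\beta$. We have $|x_i|>\ell$, and by maximality $y_i$ cannot start at a later position of $\beta$ than the first. Hence $w'\beta$ is a prefix of $x_i$, and the next step preserves it. Consequently $u=w'\beta u'$, where $(p_j,e)\vdash^*(q,u'd)$ in $n-j$ steps. The induction hypothesis completes the path.
\end{proof}

For states $p,q$ and a letter $c$, put $H_{p,c,q}=\{t\mid(p,c)\vdash^*(q,t)\}$.

\begin{lemma}\label{L-one}
Let $\beta$ be a block of type $C$, and let $(p,\beta)\vdash^*(q,t)$. Then there are $r\in Q$, $c\in C$, and $\beta'\in\bM_C$ with $(\beta,\beta'c)\in\Loc^C_{p,r}$ and $t\in\beta'H_{r,c,q}$.
\end{lemma}

\begin{proof}
Take the last configuration of the run whose stack is a block of type $C$. Write it as $(r,\beta'c)$, where $c$ is the letter read next if there is a next step. If $\beta'=1$, we are done. Otherwise, a later stack of the form $\beta'y$ is not a block of type $C$, so $y$ contains a letter outside $C$. By (O3), the following step reads from $y$. Inductively, the rest of the run leaves $\beta'$ untouched.
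\end{proof}

We next separate the work done on a suffix of the stack from the work done below it. Say that $x$ \emph{absorbs} $\gamma$ if every letter of $\gamma$ lies in a class from $\max(x)$. In that case $\max(x\gamma)=\max(x)$. As in Lemma~\ref{L-split}, every trace can be \emph{split} as $\gamma z$ such that $x$ absorbs $\gamma$ and $\max(x)\cap\min(z)=\emptyset$.

\begin{lemma}\label{L-sort}
If $(p,xy)\vdash^*(q,t)$, then there are a state $r$ and traces $\gamma,z,t'$ with $t=t'z$ such that
\begin{itemize}
\item[(i)] $(p,y)\vdash^*(r,\gamma z)$,
\item[(ii)] $x$ absorbs $\gamma$ and $\max(x)\cap\min(z)=\emptyset$, and
\item[(iii)] some run $\rho$ from $(r,x\gamma)$ to $(q,t')$ reads only letters $a\perp z$.
\end{itemize}
\end{lemma}

\begin{proof}
We use induction on the length of the run. For the empty run, split $y$. Now suppose the claim holds for a run ending in $(q,t'z)$, and extend this run by a step with transition $q\tr{b}{w}q_1$.

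First, let $b$ occur in $z$. Then $z=z_1b$, and the new stack is $t'z_1w$. Every letter $a$ read in $\rho$ satisfies $a\perp z_1b$, and hence $a\perp z_1w$ by (T1). By (T2), the new transition can be moved in front of the transitions of $\rho$. This gives a transition $r\tr{b}{w}r_1$ and a run from $(r_1,x\gamma)$ to $(q_1,t')$ that reads the same letters as $\rho$. Split $z_1w$ as $\gamma'z'$. Then $(p,y)\vdash^*(r_1,\gamma\gamma'z')$, and (O2) gives a run from $(r_1,x\gamma\gamma')$ to $(q_1,t'\gamma')$. So $r_1$, $\gamma\gamma'$, $z'$, and $t'\gamma'$ are as required.

Second, let $b$ not occur in $z$. Then $b\parallel z$ and $t'=t''b$. We claim $b\perp z$. Otherwise $z$ contains a letter from the class $C$ of $b$. Since $b\parallel z$, this implies $C\in\min(z)$. Moreover, $\rho$ then reads and writes only letters $a\perp b$. So $b$ is already a last letter of $x\gamma$, and $C\in\max(x\gamma)=\max(x)$. This contradicts (ii) and proves the claim. By (T1), also $w\perp z$. The new stack is therefore $t''zw=t''wz$, and we append the step to $\rho$.
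\end{proof}

The following proposition is the core of the proof. In its first phase, a run erases blocks one by one. The letters that an erased block leaves behind are absorbed further down, and a finite automaton only has to remember a set from which they can be chosen.

\begin{proposition}\label{P-phases}
Suppose that all sets $H_{p,c,q}$ are block-regular. Then there are block relations $\Era_{p,q}$ and $\Blk_{p,q}$, both contained in $\Reach_{p,q}$, such that
\begin{equation}\label{eq-phases}
\Reach_{p,q}=\Era_{p,q}\ \cup\ \bigcup_{r,r',C}\Era_{p,r}\circ\Blk_{r,r'}\circ\Reach^{-C}_{r',q}.
\end{equation}
Here $r$ and $r'$ range over $Q$, and $C$ ranges over the classes containing a letter that is read by some transition.
\end{proposition}

\begin{proof}
\emph{The relation $\Blk$.} Let $\Blk_{p,q}$ be the union of the relations
\[
\chg(\Loc^C_{p,r})\circ\pop(\{c\})\circ\push(H_{r,c,q})
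\]
over all classes $C$, letters $c\in C$, and states $r$. It is contained in $\Reach_{p,q}$ by (O1). By Lemma~\ref{L-one}, it contains $(x\beta,xt)$ whenever $\beta$ is a block and $(p,\beta)\vdash^*(q,t)$.

\emph{The relation $\Era$.} Choose a homomorphism $h$ from $\bM'$ into a finite monoid that recognizes $\{1\}$ and all sets $\kappa(H_{r,c,r'})$. The values of $h(\bin(\cdot))$ partition each $\bM_C$ into finitely many 2-regular \emph{parts}, one of which is $\{1\}$. A \emph{box} is a product of parts that belong to pairwise independent classes. Boxes are block-regular. They partition the set of traces whose letters lie in pairwise independent classes. By \eqref{eq-clean}, each box is contained in or disjoint from each set $H_{r,c,r'}$.

We define a graph whose vertices are the pairs of a state and a box, and whose edges are labelled by blocks. For a block $\beta$ of type $C$, there is an edge
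\[
(r,B_0G)\xrightarrow{\ \beta\ }(r',B_0B_1)
\]
whenever $B_0$ and $B_1$ are boxes with $B_0\perp C$, $G$ is a part of $\bM_C$, and there are $r''\in Q$, $c\in C$, and $\delta\in G$ with
\[
(\beta\delta,c)\in\Loc^C_{r,r''}\qquad\text{and}\qquad B_1\subseteq H_{r'',c,r'}.
\]
The letters of $B_1$ lie in $\Sigma_C$. So $B_0\perp B_1$, and $B_0B_1$ is indeed a box.

Let $K_{p,r,B}$ be the set of traces whose normal sequence, read from right to left, labels a path from $(p,\{1\})$ to $(r,B)$. The labels of a given type between two given vertices form a 2-regular set. Hence $K_{p,r,B}$ is block-regular. Put
\[
\Era_{p,r}=\bigcup_B\pop(K_{p,r,B})\circ\push(B).
\]

To see that $\Era_{p,r}\subseteq\Reach_{p,r}$, we show by induction along the path that $(p,k)\vdash^*(r,\gamma)$ for all $k\in K_{p,r,B}$ and \emph{all} $\gamma\in B$. This is clear for the empty path. Extend a path for $k$ by the edge displayed above, and let $\eta\in B_0$ and $\gamma_1\in B_1$. Since $\eta\delta\in B_0G$, the induction hypothesis and (O1) give
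\[
(p,\beta k)\vdash^*(r,\beta\eta\delta)=(r,\eta\beta\delta)\vdash^*(r'',\eta c)\vdash^*(r',\eta\gamma_1).
\]
This also proves the inclusion $\supseteq$ in \eqref{eq-phases}.

\emph{The inclusion $\subseteq$.} Let $(p,s)\vdash^*(q,t)$. There are factorizations $s=s_0s_1$ and $t=s_0t_1$ such that $(p,s_1)\vdash^*(q,t_1)$ and every letter of $s_1$ is read by some transition. To find them, start with $s_1=t_1=1$ and follow the run. If the next step reads a letter $b$ that does not occur in $t_1$, then $b\parallel t_1$ and $s_0=s_0'b$; before performing the step, replace $s_0,s_1,t_1$ by $s_0',bs_1,t_1b$. The right-hand side of \eqref{eq-phases} is invariant under multiplication from the left. So we may assume $s=s_1$.

Let $\beta_1,\dots,\beta_n$ be the normal sequence of $s$, and put $x_i=\beta_1\cdots\beta_i$. For $i=n,n-1,\dots$, we construct states $r_i$ and traces $\gamma_i$ such that
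\begin{itemize}
\item $x_i$ absorbs $\gamma_i$ and $(r_i,x_i\gamma_i)\vdash^*(q,t)$, and
\item $\beta_n,\dots,\beta_{i+1}$ labels a path from $(p,\{1\})$ to $(r_i,B)$, where $B$ is the box of $\gamma_i$.
\end{itemize}
The sequence $\beta_{i+1},\dots,\beta_n$ is normal, so the second property implies $(s,x_i\gamma_i)\in\Era_{p,r_i}$. We start with $r_n=p$ and $\gamma_n=1$. If we reach $i=0$, then the stack $x_0\gamma_0$ is empty. Hence $r_0=q$ and $t=1$, and $(s,t)\in\Era_{p,q}$.

Let $i\ge1$, and let $C$ be the type of $\beta_i$. We have $C\in\max(x_i)$, and $C\notin\max(x_{i-1})$ because the sequence is reduced. The other classes in $\max(x_i)$ are independent of $C$ and belong to $\max(x_{i-1})$. So $\gamma_i=\eta\delta$, where $\delta\in\bM_C$, $\eta\perp C$, and $x_{i-1}$ absorbs $\eta$. Apply Lemma~\ref{L-sort} with $x=x_{i-1}\eta$ and $y=\beta_i\delta$. It yields $r',\gamma,z,t'$ such that $t=t'z$, $x_{i-1}$ absorbs $\gamma$, and
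\[
(r_i,\beta_i\delta)\vdash^*(r',\gamma z),\qquad (r',x_{i-1}\eta\gamma)\vdash^*(q,t'),
\]
where the second run reads only letters $a\perp z$.

Suppose $z=1$. The trace $\gamma$ contains no letter of $C$, since $C\notin\max(x_{i-1})$. So Lemma~\ref{L-one} holds with $\beta'=1$, which gives $(\beta_i\delta,c)\in\Loc^C_{r_i,r''}$ and $\gamma\in H_{r'',c,r'}$ for some $r''$ and $c\in C$. Let $B_0$ and $B_1$ be the boxes of $\eta$ and $\gamma$, and let $G$ be the part of $\delta$. They give an edge labelled $\beta_i$. We continue with $r_{i-1}=r'$ and $\gamma_{i-1}=\eta\gamma$.

Suppose $z\ne1$. The letters of $z$ lie in $\Sigma_C\subseteq F(C)$, so the second run reads no letter of $C$. By (O2), we get $(x_{i-1}\eta\gamma z,t)\in\Reach^{-C}_{r',q}$. Moreover, $(x_i\gamma_i,x_{i-1}\eta\gamma z)\in\Blk_{r_i,r'}$. The letters of $\beta_i$ are read by transitions, so $C$ occurs in the union in \eqref{eq-phases}, and $(s,t)$ belongs to this union.
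\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-reach}]
We use induction on the number of transitions. We first show that every set $H_{p,c,q}$ is block-regular. Let $C$ be the class of $c$. If $C$ is large, then $H_{p,c,q}=\{\beta\mid(c,\beta)\in\Loc^C_{p,q}\}$ by (T3), and Lemma~\ref{L-local} applies.

If $C$ is small, then a nonempty run from $(p,c)$ has a last step that reads from $T_C$. Hence
\[
H_{p,c,q}=\{c\mid p=q\}\ \cup\bigcup_{(r,d,w,r')\in\Delta,\ d\in T_C}\Reach^{-T_C}_{r',q}\bigl(U_{p,c,r,d}\cdot w\bigr).
\]
If the big union has any terms, then $\cP^{-T_C}$ has fewer transitions than $\cP$. So $H_{p,c,q}$ is block-regular by the induction hypothesis, Lemma~\ref{L-write}, and Proposition~\ref{P-block}.

Now Proposition~\ref{P-phases} applies. Every system $\cP^{-C}$ in \eqref{eq-phases} has fewer transitions than $\cP$. By induction, $\Reach_{p,q}$ is a block relation.
\end{proof}

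\section{Proof of Theorem~\ref{T-main}}\label{S-main}

Represent a configuration $(p,t)$ by the letter $p$ followed by the Foata normal form of $\kappa(t)$. The representations form a regular language by (R4), and they can be computed from the configurations. The relation $\Step_{p,q}$ is the union of the relations $\pop(\{a\})\circ\push(\{w\})$ for $(p,a,w,q)\in\Delta$, so it is a block relation. By Theorem~\ref{T-reach} and Proposition~\ref{P-block}, we therefore have an automatic presentation of $\bG(\cP)$.

It remains to compute the automata for reachability. All constructions in Section~\ref{S-reach} are effective once the shortcuts in Lemma~\ref{L-local} are known. That lemma is applied to finitely many subsystems, classes, and words. We approximate the shortcuts from below and test for completeness, as is done in acceleration techniques (cf.\ \cite{LS04}).

In round $k=0,1,2,\dots$, carry out the constructions of Section~\ref{S-reach} using only those shortcuts that are witnessed by at most $k$ moves. This replaces the relations $\Loc$ by semilinear subsets. In Lemma~\ref{L-write}, every path still yields a run. So all cycles are still tame, and we obtain block-regular subsets of the sets $U$. Likewise, the proof of the inclusion $\supseteq$ in \eqref{eq-phases} remains valid if $\Loc$, $H$, and $\Reach^{-C}$ are replaced by subsets. By induction on the number of transitions, round $k$ thus produces block-regular subsets of the sets $H$, and block relations
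\[
R^k_{p,q}\subseteq\Reach_{p,q}.
\]
For large $k$, all shortcuts are used and these inclusions are equalities.

They are equalities precisely if every $R^k_{p,p}$ contains the identity and $R^k_{p,q}\circ\Step_{q,r}\subseteq R^k_{p,r}$ for all $p,q,r$. This can be tested by Proposition~\ref{P-block} and (R4). We stop at the first round that passes the test.

Finally, first-order sentences can be evaluated effectively in automatic presentations \cite{KN95,BG04}. \qed

\begin{remark}
Tameness is decidable. Conditions (T1)--(T3) can be read off the transitions, so assume they hold. Run the procedure above, and check in each round whether an automaton from Lemma~\ref{L-write} has a cycle with a wild label. If it has, then $\cP$ has a wild loop. If this never happens, the procedure terminates with the correct relations $\Reach_{p,q}$, because (T4) is used nowhere else. Then the set of loops is effectively block-regular by Proposition~\ref{P-block}. So is the set of wild traces, and we test the two sets for disjointness.
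\end{remark}

\section{Proof of Theorem~\ref{T-optimal}}\label{S-optimal}

Fix $\fC=\fC(\preceq,J,\Lambda)$. It is convenient to work with $\cS(\cP)$, which the following lemma allows.

\begin{lemma}\label{L-wrap}
For every $\cP\in\fC$, there is $\cP'\in\fC$ such that $\cS(\cP)$ is interpretable in $\bG(\cP')$.
\end{lemma}

\begin{proof}
Add a copy $\bar p$ of every state $p$, and one more state $o$. For every transition $p\tr{a}{w}q$, add $\bar p\tr{a}{w}\bar q$ and $\bar p\tr{a}{w}o$. For all $p\in Q$ and $b\in\Sigma$, add $p\tr{b}{b}\bar p$ and $p\tr{b}{b}o$.

No new loops arise, and the only new instances of writing are letters writing themselves. The paths $p\tr{a}{w}q\tr{b}{b}\bar q$ and $p\tr{b}{b}\bar p\tr{a}{w}\bar q$ exist together, and the same holds with $o$ in place of $\bar q$. All other paths of length two are copies of paths in $\cP$. So no new pairs are coupled, and $\cP'\in\fC$.

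Represent $t\in\bM$ by $(o,t)$. For $p\in Q$ and $s\ne1$, we have $(p,s)\vdash(o,t)$ iff $s=t$. The empty stack is named by constants. So the maps $(p,s)\mapsto(o,s)$ are definable. Since steps and runs between states of $Q$ are unchanged, so are $\Step_{p,q}$ and $\Reach_{p,q}$.
\end{proof}

Call a relation on $\bM$ \emph{available} if it is first-order definable in $\cS(\cP)$ for some $\cP\in\fC$. The class $\fC$ is closed under disjoint unions. Hence relations definable from available ones are available. Our task is to find an available copy of $(\bN,+,\cdot)$. It suffices to obtain addition and the function $f(n)=n(n+1)$, because $f(m+n)=f(m)+f(n)+2mn$.

In this section we use the notation $\push(K)$ and $\pop(K)$ for arbitrary sets $K$. A system that never lengthens its stack has no loop other than $1$. So the one-state system that erases the letters of $B\subseteq\Sigma$ belongs to $\fC$. Hence all relations $\push(\bM_B)$ and $\push(\{a\})$ are available.

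\begin{lemma}\label{L-wild}
If $\push(w^*)$ is available for a wild trace $w$, then so is a copy of $(\bN,+,\cdot)$.
\end{lemma}

\begin{proof}
We first find a factorization $w=uv$ with $u,v\ne1$, and distinct dependent letters $a\in\alp(u)$ and $c\in\Sigma$, such that $uc\parallel v$. Suppose some connected component of $\alp(w)$ contains two distinct dependent letters $a,c$. Then let $u$ be the projection of $w$ to that component, and let $v$ be the rest.

Otherwise the letters of $w$ are pairwise independent, and two of them, $a$ and $b$, are not clones. By symmetry, there is $c\in D(a)\setminus\{a\}$ with $c\notin D(b)\setminus\{b\}$. This letter does not occur in $w$, so $c\parallel b$. Let $u$ be the projection of $w$ to $D(c)$, and let $v$ be the rest.

Put $B=\alp(uc)$ and $V=\alp(v)$, so that $B\parallel V$. For $y\in\bM_B$ and $z\in\bM_V$, the product $yz$ is the only element of $y\bM_V\cap z\bM_B$. So the following relation is available:
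\[
\mu=\{(x,z,y)\in\bM_B\times\bM_V\times\bM_B\mid yz\in xw^*\}
=\{(x,v^n,xu^n)\mid x\in\bM_B,\ n\in\bN\}.
\]
Represent $n$ by $v^n$. Addition is available, since $m+n=k$ iff there are $x,y$ with $\mu(1,v^m,x)$, $\mu(x,v^n,y)$, and $\mu(1,v^k,y)$.

Next we encode finite sets. Let $d=c^{|u|}$, and for $t\in\bM_B$ put
\[
X(t)=\{n\ge1\mid t\in\bM_B\,d\,u^n\,d\,\bM_B\}.
\]
The relation $n\in X(t)$ is available. We claim that $t=d\,u^{n_1}d\cdots d\,u^{n_k}d$ satisfies $X(t)=\{n_1,\dots,n_k\}$ for all positive $n_1,\dots,n_k$. The inclusion $\supseteq$ is clear. For the converse, project to the free monoid $\{a,c\}^*$, and group the occurrences of $a$ into clusters that are separated by at least $|u|$ consecutive letters $c$. Inside a power of $u$, consecutive occurrences of $a$ are separated by fewer than $|u|$ letters $c$. So the clusters of $t$ have the sizes $n_i|u|_a$, where $|u|_a\ge1$ is the number of letters $a$ in $u$. A factor $du^nd$ produces a cluster of size $n|u|_a$. This proves the claim.

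For $m,n\ge1$, the number $m$ divides $n$ iff there is $t\in\bM_B$ such that $n\in X(t)$ and every $i\in X(t)$ satisfies $i=m$ or $i-m\in X(t)$. So divisibility is available. Hence so is $f$, since $f(n)$ is the least common multiple of $n$ and $n+1$ for $n\ge1$.
\end{proof}

The second source of undecidability is weak computation with three counters, as in \cite{HP79,DMZ16}. A \emph{program} is a VASS with three counters whose edges carry vectors from $\{-1,0,1\}^2\times\{0,1\}$.

\begin{lemma}\label{L-vass}
Identify $\bN^3$ with an available subset of $\bM$. If the reachability relations of all programs are available, then so is a copy of $(\bN,+,\cdot)$.
\end{lemma}

\begin{proof}
Programs with a single edge let us add arbitrary non-negative multiples of $e_1=(1,0,0)$, of $e_2=(0,0,1)$, or of $e_3=(-1,0,1)$. This defines the sets $X=\{(n,0,0)\mid n\in\bN\}$ and $\{(0,0,n)\mid n\in\bN\}$, and the bijection $(n,0,0)\mapsto(0,0,n)$ between them. The vector $(m,0,n)$ is the only one that is reachable both from $(m,0,0)$ by $e_2$ and from $(0,0,n)$ by $e_1$. The vector $(m+n,0,0)$ is the only element of $X$ from which $(m,0,n)$ is reachable by $e_3$. So addition on $X$ is available.

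Now consider the program with the edges
\[
p\xrightarrow{(-1,1,1)}p,\qquad p\xrightarrow{(0,0,0)}q,\qquad
q\xrightarrow{(1,-1,1)}q,\qquad q\xrightarrow{(-1,0,0)}p.
\]
Only the last edge changes the sum $s$ of the first two counters, and it decreases $s$ by one. For a fixed value of $s$, each of the two self-loops is taken at most $s$ times. Starting in $p$ with second counter $0$, both bounds can be attained. So the largest $m$ such that $(n,0,0)$ in state $p$ leads to $(0,0,m)$ in state $p$ is $2(1+\dots+n)=f(n)$. Hence $f$ is available.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-optimal}]
Let $\cP\in\fC$ not be tame. We distinguish which condition fails.

\emph{(T4) fails.} Let $(p,t)\vdash^*(p,wt)$ for a letter $t$ and a wild trace $w$. All powers of $w$ are loops of $\cP$. All letters $b$ of $w$ satisfy $b\preceq t$, since $\preceq$ is a preorder. So the system with the single transition $q\tr{t}{wt}q$ belongs to $\fC$. In it, $(q,xt)\vdash^*(q,yt)$ iff $y\in xw^*$. Hence $\push(w^*)$ is available, and Lemma~\ref{L-wild} applies.

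\emph{(T2) fails.} Let $a\perp b$ be coupled, so that $ab$ is wild. The system $0\tr{a}{\eps}1\tr{b}{\eps}0$ belongs to $\fC$, and it has $\Reach_{0,0}=\pop((ab)^*)$. Lemma~\ref{L-wild} applies.

\emph{(T1) fails.} Let $a$ write $b$, and let $c\in F(b)\setminus F(a)$. First suppose $a\perp b$. The system with the single transition $q\tr{a}{b}q$ belongs to $\fC$, and its reachability relation is $R=\{(xa^n,xb^n)\mid x\in\bM,\ n\in\bN\}$. We have $y\in x(ab)^*$ iff there is $(x_1,x_2)\in R$ with $x_1\in xa^*$, $x_2\in xb^*$, and $y\in x_1b^*\cap x_2a^*$. So Lemma~\ref{L-wild} applies to $ab$.

Now suppose $b\in F(a)$. Then $a,b,c$ lie in three different classes, $b$ depends on $a$ and on $c$, and $a\perp c$. Consider the system
\[
0\tr{c}{\eps}1\tr{a}{b}3,\qquad 0\tr{a}{b}2\tr{c}{\eps}3,\qquad 3\tr{b}{\eps}0.
\]
It couples no letters and never lengthens its stack, so it belongs to $\fC$. A run that enters state $2$ is stuck, because $b$ blocks $c$. Hence $\Reach_{0,0}=\pop((ac)^*)$, and Lemma~\ref{L-wild} applies to $ac$.

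\emph{(T3) fails, while (T1) and (T2) hold.} Then some class $C$ contains distinct letters $a,b,c$ such that one of the following holds.
\begin{itemize}
\item[(i)] The letter $a$ writes a letter $e\notin C$. By (T1), $e$ depends on $a$, $b$, and $c$.
\item[(ii)] The letter $b$ is coupled with $a$ and with $c$.
\item[(iii)] The letter $a$ is coupled with $b$ and writes $c$.
\end{itemize}
Identify $(x,y,z)\in\bN^3$ with $a^{x+1}b^{y+1}c^{z+1}$. Given a program, replace each edge with vector $(i,j,k)$ by the following transitions, using fresh intermediate states.
\begin{itemize}
\item[(i)] A cube that offers $a\mid a^{1+i}e$, \ $b\mid b^{1+j}$, and $c\mid c^{1+k}$ in all six orders, followed by $e\mid\eps$. Only the orders that read $a$ last can be completed.
\item[(ii)] The path $a\mid a^{1+i}$, \ $b\mid b^{1+j}$, \ $c\mid c^{1+k}$, \ $b\mid b$.
\item[(iii)] The path $a\mid a^{1+i}c^k$, \ $b\mid b^{1+j}$.
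\end{itemize}
In each case, passing through these transitions adds $(i,j,k)$. The letter $a$ is written only by $a$, and $b$ only by $b$. So once one of them has disappeared from the stack, it never returns. Consequently, the runs between elements of $\bN^3$, in states of the program, correspond exactly to the runs of the program.

Every cycle of transitions reads both $a$ and $b$, which is impossible when starting from a one-letter stack. So $1$ is the only loop. In case (i), no letters are coupled. In cases (ii) and (iii), only pairs coupled in $\cP$ are coupled. A letter writes a different letter only if it does so in $\cP$. The system therefore belongs to $\fC$, and Lemma~\ref{L-vass} applies.

In every case, a copy of $(\bN,+,\cdot)$ is available. Lemma~\ref{L-wrap} completes the proof.
\end{proof}

\begin{remark}
The dichotomy concerns classes of systems; an individual system need not be tame to have a decidable theory. For example, the configuration graph of the single transition $q\tr{t}{wt}q$ is a disjoint union of isolated points and rays, even if $w$ is wild. By Lemma~\ref{L-wild}, undecidability arises once this transition is placed next to components that merely erase letters, and the result is extended as in Lemma~\ref{L-wrap}.
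\end{remark}

\end{document}
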